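# Rank-one convexity from ellipticity at simple singular values: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martin, Voss, Ghiba and Neff proved that an isotropic energy on $\mathrm{GL}^+(n)$ is rank-one convex if it is Legendre–Hadamard elliptic at every matrix with simple singular values, provided that it is $C^2$ up to the boundary as a function of the ordered singular values. We give a two-step proof. A parameter count shows that almost every line in a given direction misses the matrices with a repeated singular value. Convexity then passes to the remaining lines by continuity. The proof needs only continuity in place of $C^2$ regularity up to the boundary, and it does not use isotropy.

## 1. Known results and what is new

Let $\mathrm{GL}^+(n)$ be the set of real $n\times n$ matrices with positive determinant. A function $W:\mathrm{GL}^+(n)\to\mathbb R$ is *rank-one convex* if $t\mapsto W(F+tH)$ is convex on $[0,1]$ whenever $\operatorname{rank}H=1$ and $F,F+H\in\mathrm{GL}^+(n)$. The whole segment then lies in $\mathrm{GL}^+(n)$, because the determinant is affine along rank-one lines.

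The function $W$ is *(Legendre–Hadamard) elliptic at $F$* if it is twice differentiable at $F$ and $D^2W(F)[H,H]\ge0$ for every $H$ of rank one.

Write $\lambda_1(F)\ge\dots\ge\lambda_n(F)$ for the singular values of $F$, and put
$$
\mathcal O=\{x\in\mathbb R^n: x_1\ge\dots\ge x_n>0\},
$$
$$
\Sigma=\{F\in\mathrm{GL}^+(n): F\text{ has a repeated singular value}\}.
$$

It is classical that, for twice differentiable $W$, rank-one convexity is equivalent to ellipticity at every point [1]. However, natural isotropic energies such as $\lambda_1$ and $\lambda_1/\lambda_n$ fail to be differentiable at points of $\Sigma$. The following theorem covers such energies.

**Theorem A** (Martin, Voss, Ghiba and Neff [2, Sections 3 and 4]). *Let $W(F)=g(\lambda_1(F),\dots,\lambda_n(F))$, where $g\in C^2(\mathcal O)$. If $W$ is elliptic at every point of $\mathrm{GL}^+(n)\setminus\Sigma$, then $W$ is rank-one convex. For $n=2$, the regularity $g\in C^1(\mathcal O)\cap C^2(\operatorname{int}\mathcal O)$ suffices.*

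The only earlier proof I know is the one in [2]. It follows a rank-one line through $\Sigma$ and shows that the derivative of $W$ along the line can only jump upwards. For this it uses:

- the analytic singular value decomposition;
- the Baker–Ericksen inequalities;
- partial-sum inequalities for one-sided derivatives of singular values, obtained from the convexity of the Ky Fan norms;
- a summation lemma and a criterion for gluing convex functions.

We use none of these, and prove a stronger statement.

**Theorem 1.** *Let $W:\mathrm{GL}^+(n)\to\mathbb R$ be continuous, and elliptic at every point of $\mathrm{GL}^+(n)\setminus\Sigma$. Then $W$ is rank-one convex.*

Theorem 1 contains both cases of Theorem A. In both cases $g$ is continuous, and the ordered singular values depend continuously on the matrix, so $W$ is continuous.

**Credit.** The two ideas in the proof are known.

The parameter count is that of von Neumann and Wigner [3], who observed that a repeated eigenvalue of a real symmetric matrix is a condition of codimension two.

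Proving convexity along segments that avoid a thin set, and then taking limits, is standard in the study of removable sets for convex functions. See Tabor and Tabor [4], Pokorný and Rmoutil [5], and Yan [6]. Guerra and Tione [7, Section 2] use this device for rank-one lines avoiding the zero matrix. Larotonda and Miglioli [8] use a related perturbation to paths of unitary matrices with simple spectrum.

What is new here is the observation that these two ideas replace the entire analysis at repeated singular values in [2]. As a result, both isotropy and differentiability up to the boundary can be dropped from the hypotheses. No result of [2]–[8] is used below.

## 2. Proof of Theorem 1

Besides the polar decomposition and the spectral theorem, we use two textbook facts.

**(a)** The orthonormal $k$-tuples in $\mathbb R^n$ form a smooth manifold $V_k$ of dimension $(n-1)+(n-2)+\dots+(n-k)$. Indeed, each vector ranges over the unit sphere orthogonal to its predecessors. In particular, $\mathrm O(n)=V_n$ has dimension $\binom n2$, and $V_{n-2}$ has dimension $\binom n2-1$. Here $V_0$ is a point.

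**(b)** A smooth image in $\mathbb R^N$ of a manifold of dimension $d<N$ has Lebesgue measure zero. Indeed, countably many compact coordinate cubes cover the manifold, and the map is Lipschitz on each. Cutting such a cube into $m^d$ equal cubes covers its image by balls of total volume $O(m^{d-N})$, which tends to $0$.

Fix a matrix $H$ of rank one.

**Step 1. The set $\Sigma+\mathbb RH$ has measure zero in $\mathbb R^{n\times n}$.**

For $n=1$ the set is empty, so let $n\ge2$. Let $X\in\Sigma$ have polar decomposition $X=RU$. The symmetric matrix $U$ has a repeated eigenvalue $\sigma$, so $U-\sigma I$ has rank at most $n-2$. By the spectral theorem, every element $X+tH$ of $\Sigma+\mathbb RH$ therefore has the form
$$
R\Big(\sigma I+\sum_{i=1}^{n-2}c_i\,v_iv_i^{T}\Big)+tH,
$$
where $R\in\mathrm O(n)$, $(v_1,\dots,v_{n-2})\in V_{n-2}$ and $(\sigma,c_1,\dots,c_{n-2},t)\in\mathbb R^n$. This expression is smooth in its parameters. By (a), they range over a manifold of dimension
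$$
\binom n2+\left(\binom n2-1\right)+n=n^2-1 .
$$
The claim follows from (b).

**Step 2. Passage to the limit.**

Let $F,F+H\in\mathrm{GL}^+(n)$. By Step 1 there are matrices $F_k\to F$ with $F_k\notin\Sigma+\mathbb RH$. This means that the line $F_k+\mathbb RH$ misses $\Sigma$.

For large $k$, both $F_k$ and $F_k+H$ have positive determinant, so the segment joining them lies in $\mathrm{GL}^+(n)\setminus\Sigma$. Ellipticity gives
$$
\frac{d^2}{dt^2}W(F_k+tH)=D^2W(F_k+tH)[H,H]\ge0\qquad(0\le t\le1).
$$
Thus $t\mapsto W(F_k+tH)$ is convex on $[0,1]$. Since $W$ is continuous, these functions converge pointwise to $t\mapsto W(F+tH)$, which is therefore convex. $\qquad\blacksquare$

This completes the proof of Theorem 1, and hence of Theorem A.

## 3. Remarks

Nothing in this section is needed for the proof above.

**Why kinks cause no difficulty.** As pointed out in [2], it is not enough to know that $\Sigma$ has measure zero. A continuous function of one variable can be convex on each side of a point and have a concave kink there. But a point of the line has codimension one, and a segment crossing it cannot be moved off it. Step 1 shows that every rank-one segment can be moved off $\Sigma$ by an arbitrarily small translation. This includes segments contained entirely in $\Sigma$, which exist for $n\ge3$.

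**Differentiability is not essential.** Step 2 uses ellipticity only to obtain convexity on rank-one segments disjoint from $\Sigma$. Hence every continuous function on $\mathrm{GL}^+(n)$ that is convex on all such segments is rank-one convex.

**Continuity is the exact condition.** For $n\ge2$, continuity cannot be omitted. The indicator function of $\Sigma$ vanishes on the open set $\mathrm{GL}^+(n)\setminus\Sigma$, so it is elliptic there. On the rank-one segment $\operatorname{diag}(s,1,2,\dots,n-1)$, $\frac12\le s\le\frac32$, it equals $1$ at $s=1$ and $0$ elsewhere, so it is not rank-one convex. In fact, Theorem 1 turns the sufficient condition of Theorem A into a characterization.

**Corollary 2.** *Let $g:\mathcal O\to\mathbb R$ be of class $C^2$ on $\operatorname{int}\mathcal O$, and let $W(F)=g(\lambda_1(F),\dots,\lambda_n(F))$. Then $W$ is rank-one convex if and only if $g$ is continuous on $\mathcal O$ and $W$ is elliptic at every point of $\mathrm{GL}^+(n)\setminus\Sigma$.*

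*Proof.* Sufficiency follows from Theorem 1. Conversely, let $W$ be rank-one convex. Off $\Sigma$ the singular values are smooth, by the implicit function theorem applied to the characteristic polynomial of $F^TF$. So $W$ is $C^2$ there, and convexity along rank-one lines gives ellipticity.

Moreover, $W$ is convex in each matrix entry separately. A real-valued separately convex function on an open cube is continuous [1, Chapter 2]. Hence $W$ is continuous, and so is $g(x)=W(\operatorname{diag}x)$. $\qquad\blacksquare$

**The improvement is strict even for isotropic energies.** For $n\ge2$, let
$$
W(F)=\sqrt{u(F)^2+v(F)^2},\qquad u(F)=\lambda_1(F)^n-\det F,\qquad v(F)=\det F-1 .
$$
Along rank-one segments, $u$ is convex and nonnegative and $v$ is affine, so $W$ is convex along them. Off $\Sigma$ we have $u>0$, so $W$ is smooth, and hence elliptic, there. Since $W$ is continuous, it satisfies the hypotheses of Theorem 1. It satisfies neither regularity hypothesis of Theorem A, because $g(s,\dots,s)=|s^n-1|$ is not differentiable at $s=1$.
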